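\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\SA}{\mathit{SA}}

\title{Fast Deterministic Compressed Self-Indexes\\ without Suffix Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Munro, Navarro, and Nekrich: a text of
length $n$ over $\sigma$ symbols has an entropy-compressed self-index that counts
the occurrences of a pattern $P$ in time $O(|P|+\log\log_w\sigma)$ on a $w$-bit
RAM, and that is built deterministically in $O(n)$ time and $O(n\log\sigma)$ bits.
The original proof works with the suffix trees and the Burrows-Wheeler transforms
of the text and of its reverse. Ours runs the ordinary backward search on one
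sorted list of integers. It rests on the observation that a long pattern can pay
for all the steps that halve the search interval, while the short frequent
patterns are few enough to be searched for in advance.
\end{abstract}

\section{Introduction}

A self-index replaces a text $T$ by a data structure that counts and locates the
occurrences of a pattern $P$, and from which any part of $T$ can be recovered. One
would like it to be as small as the compressed text, to spend constant time per
symbol of $P$, and to be built in linear worst-case time. On large alphabets these
goals are hard to combine. Backward search \cite{FM05} makes two rank queries per
symbol, and a general rank query needs time $\Omega(\log\log_w\sigma)$ in such
space \cite{BN15}. Perfect hashing avoids these queries \cite{BN14}, but makes the
construction randomized.

Munro, Navarro, and Nekrich showed that, with a deterministic construction, the
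price of a rank query can be paid once per pattern instead of once per symbol. In
their theorem, $H_k(T)$ is the empirical entropy of order $k$.

\begin{theorem}[\cite{MNN}]\label{thm:main}
Let $T$ be a text of length $n$ over an alphabet of size $\sigma=O(n/\log n)$, and
let $b\ge1$. A RAM with words of $w=\Omega(\log n)$ bits can build,
deterministically in $O(n)$ time and $O(n\log\sigma)$ bits of working space, an
index of
\[
 nH_k(T)+o(n\log\sigma)+O\Big(n\,\frac{\log n}{b}\Big)
\]
bits, for every constant $0<\alpha<1$ and every $k\le\alpha\log_\sigma n-1$. The
index counts the occurrences of a pattern $P$ in time $O(|P|+\log\log_w\sigma)$,
then locates each of them in time $O(b)$, and extracts any substring $S$ of $T$ in
time $O(|S|+b)$.
\end{theorem}

This paper gives a new proof. A step of backward search amounts to two predecessor
searches in a fixed set of $n$ integers, and each takes constant time if we can
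guess the level of a trie at which it ends. Call an interval of the suffix array
large if its size is above a certain threshold. We store guesses for three kinds of
steps:
\begin{itemize}
\item steps from a small interval to a nonempty one;
\item the first $\log^2 n$ steps of a search, as long as the interval stays large;
\item steps that keep the interval large and retain at least half of its size.
\end{itemize}
At most one of the other steps crosses the threshold, and at most one empties the
interval. All the rest halve the interval, so there are at most $\log n$ of them.
They occur only when $|P|>\log^2n$, and then their cost is absorbed by $O(|P|)$.
The guesses for large intervals are so few that we compute them by brute force.

\section{Related Work}

The closest work is the proof in \cite{MNN}, the only earlier proof of
Theorem~\ref{thm:main} that we know. It makes \emph{every} step between large
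intervals fast. To this end it descends the suffix tree of $T$ in step with a
search on the Burrows-Wheeler transform (BWT) of the reversed text, and stores rank
values at selected nodes. Computing these values is its hardest part, and requires
a traversal of the Weiner links over two suffix trees and two BWTs. We keep two of
its ideas: a size threshold that a search crosses only once, and a small search
structure on the distinct symbols of each block of the BWT. By tolerating the slow
halving steps we can drop the trees and the traversal. Table~\ref{tab:cmp} compares
the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{l|p{6.2cm}|p{4.9cm}}
 & Proof in \cite{MNN} (arXiv version) & This proof\\ \hline
Built from $T$ & two BWTs, two compressed suffix trees & one BWT\\ \hline
Sequence queries & access, rank, partial rank, small interval rank, distinct
  symbols of a range & access and rank in one sorted list\\ \hline
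Search & tree descent synchronized with backward search & backward search\\ \hline
Precomputation & traversal of the Weiner links with a bounded stack & plain
  searches for sampled rows\\
\end{tabular}
\caption{Ingredients of the two proofs. Both also use deterministic dictionaries,
succinct SB-trees, and suffix array sampling.}
\label{tab:cmp}
\end{table}

Our building blocks are known. The sorted list is the function $\Psi$ of compressed
suffix arrays \cite{GV05,Sad03}, and rank is reduced to predecessor search on it as
in \cite{BN15}. We store it in Elias-Fano coded groups \cite{Eli74,Fan71}, as Gog
et al.~\cite{GMP16} do. That such local coding reaches $H_k$ is the compression
boosting effect of \cite{MN07,KP11}. Binary search on the levels of a trie is due
to Willard \cite{Wil83}, and the gain from long words to P\u{a}tra\c{s}cu and
Thorup \cite{PT06}. Storing a level for each key, so as to skip that search, comes
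from monotone minimal perfect hashing \cite{BBPV09}. Range majority structures
\cite{DHMNS13,BGMNN16} prepare for a majority symbol at every power-of-two scale.
Bals et al.~\cite{BCLPV26} precompute answers for short frequent patterns and
charge the other queries to the pattern length, for different counting problems.
Our contribution is the choice of guesses in Section~\ref{sec:guess} and its
analysis in Section~\ref{sec:search}.

We rely on two published results, Facts~\ref{fact:dict} and~\ref{fact:bwt} below.
Both predate \cite{MNN} and are used there as well. We prove the other components,
including the standard ones, since we need their construction times.

\section{Preliminaries}

The text $T[0..n-1]$ has symbols in $[0..\sigma-1]$ and ends with a terminator
$\$=0$ that appears nowhere else. We assume that $n$ is sufficiently large.
Logarithms are binary, and $\log\log_w\sigma$ is read as at least $1$. Let $N$ be
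the least power of two greater than $n$, and let $\lambda=\log N$.

The RAM has the usual instructions, including multiplication. Numbers are packed in
fields of the stated lengths, so our space bounds do not grow with $w$. On strings
of $O(\lambda)$ bits, tables of $o(n)$ bits find the $i$-th set bit in constant
time, and hence also common prefixes. Working space does not include the output,
which exceeds $n\log\sigma$ bits when $b$ is small.

\subsection{Dictionaries and Rank Queries}

\begin{fact}[Hagerup et al.~\cite{HMP01}]\label{fact:dict}
Given $p\le n$ integers of $O(\lambda)$ bits, each with $O(\lambda)$ bits of data,
a dictionary with constant worst-case lookup time can be built deterministically in
$O(p\log p)$ time, within $O(p\lambda)$ bits.\footnote{This is their result for
word length $\Theta(\lambda)$. Their algorithm uses some constants that depend on
the word length, in order to reduce the universe to size $p^{O(1)}$. Padding our
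two dictionaries to $\sqrt n$ entries makes that reduction unnecessary.}
\end{fact}

For a string $S$ with $n_a$ copies of each symbol $a$, let
$|S|H_0(S)=\sum_a n_a\log(|S|/n_a)$. Very small alphabets are handled by a
classical encoding \cite{RRR07,FMMN07}.

\begin{lemma}\label{lem:tiny}
A string $S$ of length $n$ over $\sigma\le\sqrt\lambda$ symbols can be encoded in
$O(n)$ time so that reading a symbol, and counting the copies of a symbol in a
prefix, take $O(1)$ time. For every factorization $S=S_1\cdots S_c$, the encoding
has at most $\sum_i|S_i|H_0(S_i)+O(c\lambda)+o(n)$ bits.
\end{lemma}

\begin{proof}
Cut $S$ into pieces of $t=\lfloor\lambda/(2\lceil\log\sigma\rceil)\rfloor$ symbols.
The code of a piece $Y$ is its index among the strings with the same symbol counts,
which takes at most $|Y|H_0(Y)+1$ bits. For each piece we also store the symbol
counts up to its end and the address of its code, relative to absolute values kept
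every $\lambda$ pieces. This adds $O((n/t)\sigma\log\lambda)=o(n)$ bits. Tables of
$n^{1/2+o(1)}$ entries encode and decode pieces and count inside them, so one scan
builds the structure and queries take $O(1)$ time. By concavity of entropy, the
terms $|Y|H_0(Y)$ of the pieces inside $S_i$ add up to at most $|S_i|H_0(S_i)$.
Fewer than $c$ pieces remain, each of $O(\lambda)$ bits.
\end{proof}

\subsection{Burrows-Wheeler Transform and Backward Search}

Sort the rotations of $T$ and call them \emph{rows} $0,\dots,n-1$. Row $j$ starts
at text position $\SA[j]$, and $\Psi(j)$ is the row that starts one position later,
cyclically. The BWT \cite{BW94} is the string $B$ of the last symbols of the rows.

\begin{fact}[{\cite[Thm.~1]{MNN17}; see also \cite{BCKM20}}]\label{fact:bwt}
The string $B$ can be computed from $T$ deterministically in $O(n)$ time and
$O(n\log\sigma)$ bits.
\end{fact}

Fact~\ref{fact:bwt} matters only for the working space. With $O(n\log n)$ bits, any
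linear-time suffix sorting would do.

The \emph{key} of row $j$ is $K_j=T[\SA[j]]\cdot N+\Psi(j)$. Rows with the same
first symbol are ordered by what follows it, so $K_0<\dots<K_{n-1}$. Since
$T[\SA[j]]=B[\Psi(j)]$, the keys are exactly the numbers $B[x]\cdot N+x$ for
$0\le x<n$. Let $\rho(y)$ be the number of keys smaller than $y$.

The rows that start with a string $X$ form an \emph{interval} $[l,r)$. Row $j$
starts with $aX$ if and only if $aN+l\le K_j<aN+r$. So the interval of $aX$ is
\begin{equation}\label{eq:step}
 [\rho(y),\rho(y')),\qquad\text{where } y=aN+l \text{ and } y'=aN+r .
\end{equation}
We call this a \emph{step}, and $y,y'$ its \emph{arguments}. Backward search starts
from $[0,n)$ and makes one step per symbol of $P$, from right to left, stopping if
the interval becomes empty. The keys are distinct, so the interval never grows. We
reject beforehand the patterns that are longer than $n$ or contain $\$$ before
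their last position. For any other pattern, the occurrences are the positions
$\SA[j]$ with $j$ in the final interval.

\subsection{Empirical Entropy}

Let $f(X)$ be the number of rows that start with $X$. Within the interval of $X$,
the string $B$ has $f(aX)$ copies of $a$. For $k$ as in Theorem~\ref{thm:main} we
have $\sigma^{k+1}\le n^\alpha$ and
\begin{equation}\label{eq:ent}
\begin{split}
 \sum_{|X|=k}\sum_a f(aX)\log\frac{f(X)}{f(aX)}
 &=\sum_{|X|=k}f(X)\log f(X)-\sum_{|Y|=k+1}f(Y)\log f(Y)\\
 &=nH_k(T)+O(\lambda^2).
\end{split}
\end{equation}
Indeed, the definition of $nH_k(T)$ \cite{Man01} is the middle expression with the
rotations that start at the last $k$ positions left out of the counts. Leaving out
one rotation changes each sum by $O(\lambda)$.

\subsection{Locating and Extracting}\label{sec:sample}

We use the standard sampling, with $b\le n$. Suppose that $K_j$, and thus $\Psi(j)$
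and the first symbol of row $j$, can be read in constant time. Mark the rows that
start at multiples of $b$ in a bitmap, encoded by Lemma~\ref{lem:tiny}. Store their
starting positions in row order, and their row numbers in text order. This takes
$O((n/b)\log n)+o(n)$ bits. It is built in $O(n)$ time by following $\Psi$ twice
around the text from row $0$, which starts at $n-1$: once to mark the rows and once
to fill the arrays.

To find $\SA[j]$, apply $\Psi$ fewer than $b$ times until a marked row appears, and
subtract the number of applications from its position, modulo $n$. To extract $S$,
follow $\Psi$ from the last sample at or before its start. The times are $O(b)$ and
$O(|S|+b)$.

If $\sigma\le\sqrt\lambda$, the classical FM-index \cite{FMMN07} already proves
Theorem~\ref{thm:main}. Encode $B$ by Lemma~\ref{lem:tiny}. Factoring $B$ into the
intervals of the strings of length $k$ shows, by \eqref{eq:ent}, that this takes
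$nH_k(T)+o(n)$ bits. Now $\rho(aN+x)$ is the number of symbols of $B$ smaller than
$a$, which we store, plus the number of copies of $a$ in $B[0..x-1]$. So every step
takes constant time, and so does $\Psi^{-1}(x)=\rho(B[x]N+x)$. The sampling works
as above, walking leftwards and reading the symbols from $B$.

From now on $\sigma>\sqrt\lambda$. It remains to store the keys and to count.

\section{Rank Queries on Small Sets}

We fix three parameters. Let $q$ be the largest power of two not exceeding
$\min(w,\sqrt\sigma)$, let $d$ be the least power of two with $d\ge q\lambda^5$,
and let $L=\lceil\log_q\sigma\rceil$. Then $d\le n$, $L\le\lambda$, and
$L=O(1+\log_w\sigma)$. As $\sigma>\sqrt\lambda$, the integers in $[0,dq^L)$ have
$\beta=O(\log\sigma)$ bits.

The \emph{rank} of $y$ in a set is the number of elements smaller than $y$. The
next lemma is the succinct SB-tree of Grossi et al.~\cite{GORR09}, with a root that
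takes advantage of long words.

\begin{lemma}\label{lem:small}
Given a sorted set $A$ of $p\le d$ integers of $\beta$ bits, we can build in
$O(p+1)$ time an index of $O(p\log\log\sigma+\lambda)$ bits with two constant-time
queries on a $\beta$-bit integer $y$. A \emph{full} query reads at most one element
of $A$, specified by its rank, and returns the rank of $y$. A \emph{blind} query
reads no element, and returns a number that is the rank of $y$ if $y\in A$. All the
indexes share tables that take $o(n)$ bits and construction time.
\end{lemma}

\begin{proof}
Cut $A$ into groups of
$g=\lfloor\lambda/(4\lceil\log\beta\rceil)\rfloor\ge\sqrt\lambda$ consecutive
elements. For each group, store its size and the lengths of the common prefixes of
its adjacent elements. This \emph{signature} has at most
$\lambda/4+O(\log\lambda)$ bits. It determines the shape and the branching
positions of the compacted binary trie of the group.

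To search a group, descend its trie following the bits of $y$ at the branching
positions. A table indexed by the signature, the current node, and the next
$\lfloor\lambda/2\rfloor$ bits of $y$ does this in $O(1)$ lookups. We obtain the
rank of an element $x$ that has the longest common prefix with $y$, since the
descent would have turned towards any better element where it branches from $x$. If
$y$ is in the group then $x=y$, which answers the blind query. A full query reads
$x$. If $x\ne y$ and their common prefix has length $e$, then all the elements with
that prefix continue with the same bit as $x$. So $y$ comes immediately before
these elements if $y<x$, and immediately after them otherwise. A second table gives
their ranks from the signature, the rank of $x$, and $e$. Both tables take
$n^{3/4}\lambda^{O(1)}$ bits and time.

To find the last group whose minimum is at most $y$, store the minima explicitly
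and index them in the same way. After twelve rounds, at most
$\lceil d/\lambda^6\rceil\le\lceil2w/\lambda\rceil$ minima are left. They fit in
$O(1)$ words, in fields of $\Theta(\lambda)$ bits, and we rank $y$ among them by
parallel comparison \cite{FW93}: a multiplication copies $y$ to all fields, a
subtraction compares them, and a mask and a multiplication add up the outcomes. In
total we spend $O(\lambda)$ bits per group and $O(1)$ construction time per
element.
\end{proof}

\section{Compressed Index}

Besides the samples, the index consists of the keys, a partition of their universe
into buckets, and two sources of guesses for finding a bucket.

\subsection{Keys}

\begin{lemma}\label{lem:keys}
Given the keys in increasing order, we can encode them in $O(n)$ time so that any
$K_j$ is read in $O(1)$ time. The encoding has $O(n\log\sigma)$ bits, and at most
$nH_k(T)+O(n)$ bits for every $k$ as in Theorem~\ref{thm:main}.
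\end{lemma}

\begin{proof}
Cut the list into groups of $\lambda$ keys, keeping an incomplete last group
verbatim. Subtract from each group its first key, and let $u-1$ be the largest
difference, so that $u\ge\lambda$. Write down the $\lfloor\log(u/\lambda)\rfloor$
low bits of each difference. The high parts $v_0\le\dots\le v_{\lambda-1}$ are less
than $2\lambda$, and we record them by setting the bits $v_i+i$ of a string of
$3\lambda$ bits. This string, the first key, $u$, and the address of the low bits
form a header, from which any key of the group is decoded in $O(1)$ time. The
headers take $O(n)$ bits.

If some groups with $z$ keys in total lie in a range of length $U$, their values
$u$ add up to at most $U$. By concavity they have at most $z\log(U/z)$ low bits.
Taking $U=\sigma N$ gives the first bound.

For the second, consider the ranges $[aN+l,aN+r)$, where $a$ is a symbol and
$[l,r)$ is the interval of a string $X$ of length $k$. There are at most $n^\alpha$
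of them, they are disjoint, and they cover the keys. Such a range has length $f(X)$
and holds $f(aX)$ keys. Since $z\log(\mathrm{e}U/z)$ increases for $z\le U$, the
groups inside it have at most $f(aX)\log(\mathrm{e}f(X)/f(aX))$ low bits. By
\eqref{eq:ent} these add up to $nH_k(T)+O(n)$. At most $n^\alpha$ groups are not
inside one range, and they take $O(n^\alpha\lambda^2)=o(n)$ bits.
\end{proof}

\subsection{Buckets}

For $0\le h\le L$, a \emph{node of level $h$} is a range $[i\,dq^h,(i+1)\,dq^h)$,
named by the pair $(h,i)$. The nodes of level $0$ are called \emph{cells}. We grow
a forest whose roots are the nodes of level $L$ that meet $[0,\sigma N)$. A node
that contains more than $d$ keys is split into its $q$ children, one level lower.
This never happens to a cell. The leaves of the forest are the \emph{buckets}. Let
$h(y)$ be the level of the bucket that contains $y$. Buckets are unions of cells,
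so $h$ is constant on each cell.

There are at most $N/d$ roots, and at most $n/d$ nodes are split on each level.
Hence the forest has $O(Lqn/d)=O(n/\lambda^4)$ nodes. We keep the buckets in an
array, from left to right. Each has its endpoints, the value of $\rho$ at its left
endpoint, and the index of Lemma~\ref{lem:small} on its keys, taken relative to
that endpoint. A dictionary $F$ holds the names of all the nodes of the forest, and
maps each bucket to its place in the array. All this takes $O(n\log\log\sigma)$
bits.

\begin{lemma}\label{lem:level}
Let $0\le y<\sigma N$. Given the bucket of $y$, we can compute $\rho(y)$ in $O(1)$
time. Given a guess for $h(y)$, we can check it in $O(1)$ time, obtaining the
bucket if it is right. Without a guess, we can find the bucket in time
$O(\log\log_w\sigma)$.
\end{lemma}

\begin{proof}
For the first claim, make a full query in the bucket, reading one key by
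Lemma~\ref{lem:keys}, and add the stored value of $\rho$. Next, the node
$(h,\lfloor y/(dq^h)\rfloor)$ is absent from $F$ if $h<h(y)$, is a bucket if
$h=h(y)$, and is split if $h>h(y)$. So one lookup checks a guess, and a binary
search finds $h(y)$ with $O(1+\log L)$ lookups.
\end{proof}

\subsection{Guesses}\label{sec:guess}

\paragraph{Block lists.}
Cut $B$ into blocks of $d$ symbols. Since $d$ divides $N$, the cell of $y=aN+x$
contains a key if and only if $a$ occurs in block $\lfloor x/d\rfloor$. For each
block, we list the values of $h$ on its nonempty cells, in increasing order of $a$.
We also store the index of Lemma~\ref{lem:small} on the distinct symbols of the
block, but not the symbols themselves. This takes $O(n\log\log\sigma)$ bits in
total. If the cell of $y$ contains a key, a blind query for $a$ selects $h(y)$ from
the list in $O(1)$ time. Otherwise we get an arbitrary guess, or none.

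\paragraph{Dictionary $D$.}
This dictionary stores the value of $h$ on the following cells.
\begin{enumerate}
\item[(D1)] For each row $j$ divisible by $d$, and each nonempty prefix $X$ of that
row with $|X|\le\lambda^2$: the cells of the two arguments of the last step in the
backward search for $X$.
\item[(D2)] For each power of two $t$ with $d\le t\le n$, and each row $j$
divisible by $t$: the cells in $[0,\sigma N)$ that meet $[K_j-4t,K_j+4t]$.
\end{enumerate}
Rule (D1) selects $O(\lambda^2n/d)$ cells. Rule (D2) selects
$O(n/t)\cdot O(t/d)=O(n/d)$ cells for each of at most $\lambda$ values of $t$. Thus
$D$ has $O(n/\lambda^3)$ entries and takes $o(n)$ bits.

\medskip
The whole index occupies $nH_k(T)+O(n\log\log\sigma)+O((n/b)\log n)$ bits. The
middle term is $o(n\log\sigma)$ because $\sigma>\sqrt\lambda$.

\section{Pattern Search}\label{sec:search}

We run the backward search. By \eqref{eq:step} and Lemma~\ref{lem:level}, a step
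only has to find the buckets of its arguments $y$ and $y'$. For each argument we
check the guesses of the block list and of $D$. If this finds only one of the two
buckets, we test whether that bucket or one of its two neighbors contains the other
argument. If both buckets are now known, the step is \emph{fast} and takes $O(1)$
time. Otherwise it is \emph{slow}, and we complete it by binary search in time
$O(\log\log_w\sigma)$.

\begin{lemma}\label{lem:fast}
Suppose that the $i$-th step takes an interval of size $s$ to one of size $s'$. The
step is fast in each of the following cases:
\begin{enumerate}
\item $s\le d$ and $s'>0$;
\item $s'\ge d$ and $i\le\lambda^2$;
\item $s'\ge d$ and $s'\ge s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $y'-y=s$, and that the new interval consists of the $s'$ consecutive
rows $j$ with $y\le K_j<y'$.

In case 1, the cells of $y$ and $y'$ are equal or adjacent, and so are their
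buckets. The two cells cover $[y,y')$, so one of them contains a key. Its block
list gives one bucket, and the test of the neighbors gives the other.

In case 2, the new interval contains a row divisible by $d$. The last $i$ symbols
of $P$ are a prefix of this row, so (D1) selected the cells of $y$ and $y'$.

In case 3, let $t$ be the largest power of two with $t\le s'$. Then $t\ge d$, and
the new interval contains a row $j$ divisible by $t$. We have $y\le K_j<y'$ and
$y'-y\le2s'<4t$, so (D2) selected the cells of $y$ and $y'$.
\end{proof}

We now count the slow steps. By case 1, a slow step with $s'<d$ has either $s>d$ or
$s'=0$. The former happens at most once, because the interval never grows, and the
latter ends the search. These steps cost $O(\log\log_w\sigma)$ in total.

By cases 2 and 3, a slow step with $s'\ge d$ has $i>\lambda^2$ and $s'<s/2$. The
second condition allows at most $\lambda$ such steps, and each costs
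$O(\log\log_w\sigma)=O(\lambda)$. The first condition allows none unless
$|P|>\lambda^2$. So these steps cost $O(|P|)$ in total.

Hence we find the interval of $P$, whose size is the number of occurrences, in time
$O(|P|+\log\log_w\sigma)$. Locating and extracting are done as in
Section~\ref{sec:sample}.

\section{Linear-Time Construction}

\subsection{Keys and Buckets}

Compute $B$ by Fact~\ref{fact:bwt}. To list the keys in order we need, for each
symbol $a$, its $n_a$ positions in $B$. We write the gaps between them in Elias's
$\gamma$-code, where a gap $v\ge1$ takes $2\lfloor\log v\rfloor+1$ bits. One scan of
$B$ measures the $\sigma$ lists, and a second scan fills them. By concavity they
take $O(n+\sum_an_a\log(n/n_a))=O(n\log\sigma)$ bits, and the scans keep
$O(\sigma\lambda)=O(n)$ bits of counters. Decoding the lists one after another
yields the keys in increasing order, and we apply Lemma~\ref{lem:keys}. The samples
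are then built as in Section~\ref{sec:sample}.

We generate the forest depth first, computing $\rho$ at the endpoints of each node
by binary search on the keys. This takes $O(n/\lambda^3)$ time, as does building
$F$ by Fact~\ref{fact:dict}. The indexes of the buckets take $O(n)$ time by
Lemma~\ref{lem:small}.

\subsection{Block Lists and Dictionary $D$}

Reserve room for $d$ pairs of $O(\log\sigma)$ bits per block. Scan the buckets and
their keys from left to right. For a key $aN+x$ in a bucket of level $h$, append
$(a,h)$ to the list of block $\lfloor x/d\rfloor$, unless the list already ends
with that pair. Every list comes out sorted by symbol. We apply
Lemma~\ref{lem:small} to its symbols and keep only the index and the levels. This
takes $O(n)$ time.

For (D1), we read the first $\lambda^2$ symbols of each row divisible by $d$ by
following $\Psi$, and search for each prefix from scratch, using only slow steps.
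This is $O(\lambda^4)$ steps of $O(\lambda)$ time per row, so the total is
$O(\lambda^5n/d)=O(n)$. The cells of (D2) are listed directly from the keys. We
sort the $O(n/\lambda^3)$ selected cells to remove duplicates, find their levels by
Lemma~\ref{lem:level}, and build $D$ by Fact~\ref{fact:dict}, all in $o(n)$ time.

Every stage is deterministic and uses $O(n)$ time and $O(n\log\sigma)$ bits of
working space. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusions}

The bounds of the main theorem of \cite{MNN} are attained, over its whole range of
$\sigma$ and $w$, by backward search on a single compressed list. The search
analysis needs only that intervals never grow, and that an interval of size $t$
contains a multiple of $t$.

The additive term $\log\log_w\sigma$ comes from at most two steps: the one that
crosses the threshold $d$, and the one that finds that $P$ does not occur. Making
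them fast within the same construction time would give $O(|P|)$ counting time, as
asked in \cite{MNN}. We do not resolve that question.

\end{document}
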